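# Closure-free quantum theory of Fröhlich condensation: exact bounds, fluctuations and critical crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pumped vibrations in a warm medium can condense into their lowest mode. Existing analytical theories of this Fröhlich transition either factorize correlations or assume instantaneous thermalization. We treat the steady state of the multimode Wu–Austin master equation with neither assumption. Bounds valid for any number $D$ of modes prove a continuous transition and locate it for general spectra and pump profiles, whether the pump is quantum or classical. We obtain the condensate variance and show that the sub-Poissonian statistics predicted at strong pumping is an artifact of factorization. We also derive the limiting distribution of the condensate at threshold. For the commonly used flat model, it undergoes a crossover governed by $\gamma/(\chi\sqrt D)$, where $\gamma$ is the damping rate and $\chi$ the redistribution rate. The two earlier approximations are the two ends of this crossover.

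*Introduction.*— Fröhlich proposed that a band of polar vibrations, supplied with energy and coupled nonlinearly to a heat bath, places a macroscopic share of its quanta in the lowest mode [1]. Wu and Austin gave the idea a Hamiltonian basis [2], and terahertz experiments on proteins have renewed interest in it [3]. Most theory uses rate equations in which products of occupations are factorized. Duffield studied such equations mathematically [4], and they remain the working tool for related condensates [5].

Zhang, Agarwal and Scully went beyond mean values and computed the phonon distribution and linewidth for a classical pump [6]. Wang and Wang quantized the pump and derived a second-order transition at large $D$, which they found to be absent for classical pumping [7]. Both works predict a negative Mandel parameter at strong drive. Both also make two approximations after deriving the master equation. They replace the total phonon number by its mean, which we call the *closure*, and they replace all Planck factors by one constant. Xu et al. have questioned the neglect of correlations using three-mode numerics [8].

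A second approach, developed for polaritons, retains the fluctuations of the total number but takes each number sector to be in canonical equilibrium [9–11]. It presupposes that thermalization is the fastest process. We know of no error bound for either approach.

In this Letter we work with the unreduced master equation. We prove the transition without either approximation of Refs. [6,7], and we find that the conclusions on the Mandel parameter and on classical pumps change. We justify fast thermalization above threshold with an error bound, and we obtain the fluctuations in regimes where it fails. The proofs, given in the Supplementary Material, adapt Stein's method [12] and the entropy-production method for interacting particles [13].

*Driven dissipative system.*— Let $i=0,\dots,D$ label all modes and $s,s'=1,\dots,D$ the excited ones. With $\mathcal D[O]\rho=O\rho O^\dagger-\frac12\{O^\dagger O,\rho\}$, the interaction-picture master equation is

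$$
\begin{aligned}
\dot\rho=\mathcal L\rho={}&\gamma\sum_i\big(\nu_i\mathcal D[a_i^\dagger]+(\nu_i+1)\mathcal D[a_i]\big)\rho\\
&+\chi\sum_s\big((b_s+1)\mathcal D[a_0^\dagger a_s]+b_s\mathcal D[a_s^\dagger a_0]\big)\rho
+\sum_{s\ne s'}r_{ss'}\mathcal D[a_{s'}^\dagger a_s]\rho .
\end{aligned}\tag{1}
$$

Here $b_s>0$, the $\nu_i\ge0$ are not all zero, and the rates $r_{ss'}\ge0$ are arbitrary.

The equation derived in Ref. [7] has $\gamma=\phi+\Lambda$, $\gamma\nu_i=\phi\bar n(\omega_i)+\Lambda n_{ex}(\omega_i)$ and $b_s=\bar n(\omega_s-\omega_0)$. The rates $\phi$ and $\Lambda$ couple the modes to the solvent and the source, whose occupations are $\bar n$ and $n_{ex}$. A classical pump of rate $r$ [6] gives $\gamma=\phi$ and $\nu_i=\bar n(\omega_i)+r/\phi$. We take Eq. (1) as the model and do not reexamine the Born–Markov and secular approximations behind it.

Two cases will recur:

- A *thermal band* has $r_{ss'}x_s=r_{s's}x_{s'}$, where $x_s=b_s/(b_s+1)$. The true Planck rates satisfy this.
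- The *flat model*, used for the calculations in Refs. [6,7], has $b_s=b=\bar n(\omega_0)$ and $\nu_i=\nu$.

Averages refer to the Fock-diagonal steady state. Write $N=\sum_in_i$ and $N_e=N-n_0$. Then

$$
\bar N\equiv\langle N\rangle=\sum_i\nu_i,\qquad \operatorname{Var}N=\bar N+\sum_i\nu_i\langle n_i\rangle .\tag{2}
$$

Define

$$
\ell=\frac\gamma\chi,\qquad N_c=\ell+\sum_sb_s,\qquad m=\bar N-N_c,\qquad b_*=\max_sb_s .
$$

The lowest mode gains a phonon at rate $\chi(n_0+1)A$ and loses one at rate $\chi n_0B$, where

$$
A=\nu_0\ell+\sum_s(b_s+1)n_s,\qquad B=(\nu_0+1)\ell+\sum_sb_s(n_s+1).
$$

Each rate depends on the whole excited configuration, but $B-A=N_c-N_e$ depends only on the excited total. This fact takes the place of a closure.

**Result 1.** *For every $D$ and all rates, $\delta\equiv\langle n_0\rangle-m$ is positive and*

$$
\operatorname{Var}n_0+\delta\langle n_0\rangle=\langle A\rangle+\operatorname{Cov}(n_0,N).\tag{3}
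$$

*With $K=\nu_0\ell+\big(b_*+\frac54+\frac14\max_i\nu_i\big)\bar N$, it follows that*

$$
m<\langle n_0\rangle\le\frac{m+\sqrt{m^2+4K}}2,\qquad
\sqrt{\operatorname{Var}n_0}\le\sqrt{\operatorname{Var}N}+\sqrt{\langle A\rangle}.\tag{4}
$$

In particular, the excited modes hold fewer than $N_c$ phonons on average, however strong the pump.

*Condensate statistics and fluctuations without closure.*— The closure deletes the last term of Eq. (3), which dominates at strong drive. To see this, fix $D$ and let $\nu_i=\nu\to\infty$. The total number is negative binomial, with variance $(D+1)\nu(\nu+1)$. Meanwhile $\langle N_e^2\rangle\le(\langle N_e\rangle\langle N^3\rangle)^{1/2}=O(\nu^{3/2})$. The Mandel parameter $Q=\operatorname{Var}n_0/\langle n_0\rangle-1$ therefore satisfies

$$
Q/\nu\to1 .\tag{5}
$$

It diverges in the regime where the closure makes it negative.

For all large-$D$ statements we assume $\nu_i\le C$, $b_s\ge c$ and $\ell\le CD$. Here and below $c,C$ denote positive constants independent of $D$. This allows fixed $\chi$, and also $\chi\propto1/D$, for which scattering into the condensate is no faster than damping. By the *condensed phase* we mean $m\ge cD$, with $b_*\le CD^{1-\eta}$ for some $\eta>0$.

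**Result 2.** *In the condensed phase, $\langle n_0\rangle-m$ vanishes faster than any power of $1/D$, and*

$$
\operatorname{Var}n_0=\big[1+O(D^{-1/4})\big]\Big\{\langle A\rangle+\frac{m}{m+\ell}\big[\operatorname{Var}N+(2\nu_0+1)\ell\big]\Big\}.\tag{6}
$$

*Consequently $Q\ge\nu_0+N_c/m-o(1)$.*

A macroscopic condensate is thus super-Poissonian for any pump profile and any scattering among the excited modes. The $\ell$-dependence in Eq. (6) is absent from fast-thermalization theory and is of leading order when $\chi\propto1/D$.

In the flat model $A=\nu\ell+(b+1)N_e$, so Eq. (6) is explicit. At fixed $\ell$ it gives

$$
Q\to\frac{b(b+1)+\nu(\nu+1)}{\nu-b}-1 .\tag{7}
$$

The closure gives the same expression without $\nu(\nu+1)$. The minimum of Eq. (7) over $\nu>b$ is $2b+2\sqrt{2b(b+1)}$. For the value $b=16$ used in Refs. [6,7], this exceeds 78.

For a thermal band we can determine the whole steady state. Put $S=\sum_sb_s(b_s+1)$.

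**Result 3.** *Consider a condensed thermal band with bounded $\ell$. Up to a total-variation error $C\sqrt S/D\to0$, the variables $N,n_1,\dots,n_D$ are independent, and $n_s$ is geometric with mean $b_s$. Moreover $\langle A\rangle/S\to1$ and*

$$
Q+1=[1+o(1)]\Big[1+\nu_0+\frac1m\sum_sb_s(b_s+\nu_s+2)\Big].\tag{8}
$$

This establishes, at fixed rates, the thermalized form assumed in Refs. [10,11]. The same estimates control the coherence.

**Result 4.** *In the condensed phase, take either the flat model or a thermal band with bounded $\ell$ and $b_*^2=o(S)$. Then*

$$
\sup_{t\ge0}\left|\frac{\langle a_0^\dagger(t)a_0(0)\rangle}{\langle n_0\rangle}-e^{-\Gamma t}\right|\to0,\qquad\Gamma=\frac{\chi\langle A\rangle}{4m}.\tag{9}
$$

For the flat model, $\Gamma$ agrees with the number-dependent damping that Ref. [6] obtained from an ansatz. The simplified strong-pump formula given there drops the scattering part of $A$. At fixed pump and fixed $\chi$ that part dominates, and the line does not narrow as $D\to\infty$.

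*Nonequilibrium phase transition.*— If $b_*=o(D)$, then $K=o(D^2)$, and Eq. (4) gives the order parameter directly.

**Result 5.** *If $\bar N/D\to\nu>0$, $N_c/D\to\nu_c<\infty$ and $b_*=o(D)$, then in mean square*

$$
n_0/\bar N\to\max(0,\,1-\nu_c/\nu).\tag{10}
$$

The transition is continuous, with exponent $\beta=1$. For the flat model at fixed $\chi$ we have $\nu_c=b$, so the threshold $n_{ex}=\bar n(\omega_0)$ of Ref. [7] holds there without closure.

The true Planck rates change this in three ways.

1. For a band of width $\Delta\omega<\omega_0$, one has $\nu_c\ge\bar n(\Delta\omega)\ge(\omega_0/\Delta\omega)\,\bar n(\omega_0)$. A narrow band needs a much stronger pump than the flat model suggests.
2. A classical pump gives the same transition, at $r_c=\phi(\nu_c-\nu_{\rm th})$, where $\nu_{\rm th}$ is the band average of $\bar n$. This is positive for $\Delta\omega<\omega_0$. The value $r_c=0$ found in Ref. [7] comes from equating the Planck factors.
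3. The band edge decides whether there is a transition. If $\omega_s-\omega_0=\Delta\omega\,(s/D)^p$, Result 5 applies for $0<p<1$. For equal spacing, $p=1$, one has $K=O(D^2)$ while $N_c$ is of order $D\ln D$. Equation (4) then gives $\langle n_0\rangle\le K/|m|=O(D/\ln D)$, so no fixed pump produces a macroscopic $n_0$. This parallels the two-dimensional gas in Ref. [11].

We now resolve the critical region. Let $\varrho_y$ be the probability density on $z>0$ proportional to $e^{-(z-y)^2/2\sigma^2}$. We consider two settings:

- (i) The flat model with $N_c/D\to\nu_c$. Put $\sigma^2=v=\nu_c(\nu_c+1)$.
- (ii) A thermal band with bounded $\ell$ and $b_*=o(\sqrt D/\ln D)$, for which $S/D\to\sigma^2$ and $D^{-1}\sum_s(1+\nu_s)b_s\to v$. The spectral conditions hold for $p<1/2$.

**Result 6.** *In either setting, suppose that*

$$
\frac m{\sqrt D}\to\tau\in\mathbb R,\qquad\frac{\gamma}{\chi\sqrt D}\to\kappa\in[0,\infty].
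$$

*Then $n_0/\sqrt D$ converges in distribution, together with its mean, to a variable $Z$, and $Q$ is of order $\sqrt D$. The law of $Z$ is as follows.*

*(a) If $\kappa=0$, its density is $\varrho_{\tau+X}$ averaged over a centered Gaussian $X$ of variance $v$.*

*(b) If $0<\kappa<\infty$, then $Z=|\alpha|^2$ in the unique stationary state of*

$$
dX=-X\,dt+\sqrt{2v}\,dW,\qquad
d\alpha=\frac{\tau+X-|\alpha|^2}{2\kappa}\,\alpha\,dt+\frac{\sigma}{\sqrt\kappa}\,dW_c .\tag{11}
$$

*Here $W$ and $W_c$ are independent real and complex Wiener processes, with $|dW_c|^2=dt$.*

*(c) If $\kappa=\infty$, its density is $\varrho_\tau$.*

Setting (ii) always falls in case (a), while the flat model realizes all three cases. The variable $X$ is the rescaled fluctuation of $N$, and $\kappa$ is the ratio of the condensate's relaxation time to that of $N$.

For $\kappa=0$ the condensate follows each fluctuation of $N$, as fast thermalization predicts. For $\kappa=\infty$ it averages over them, and one obtains the laser threshold law [15] that results from freezing $N$. In between, Eq. (11) has the form of a laser with colored pump noise [16], with the noise generated by the system itself. The crossover occurs at $D\sim\ell^2$, about $5\times10^4$ for the rates of Ref. [7].

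*Conclusions.*— The Fröhlich transition is an exact property of the multimode master equation and does not require a quantum pump. The closure gives the correct order parameter, but it misses a leading term of the variance. Above threshold, experiments described by Eq. (1) should find super-Poissonian statistics. Three questions remain open: mode-dependent $\gamma$ or $\chi$, the crossover in $\kappa$ for general thermal bands, and whether $Q>0$ at every finite $D$ and pump strength.

# Supplementary Material

We write $\|f\|_j=\langle|f|^j\rangle^{1/j}$ and $H(k)=\sum_{j=1}^k1/j$. No constant below depends on the rates $r_{ss'}$.

## I. Model and rate equations

### A. Steady state and total number

The Fock populations in Eq. (1) form a closed, irreducible Markov chain on configurations $n=(n_0,\dots,n_D)$. Let $L$ be its generator. Scattering conserves $N$, so

$$
Le^{\lambda N}=\gamma e^{\lambda N}\Big[(e^\lambda+e^{-\lambda}-2)\sum_i\nu_in_i+(e^\lambda-1)\sum_i\nu_i-(1-e^{-\lambda})N\Big].
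$$

For small $\lambda>0$ this is at most $-e^{\lambda N}$ outside a finite set. By the Foster–Lyapunov criterion [17], the chain is nonexplosive and has a unique stationary law $\mu>0$, with $\langle e^{\lambda N}\rangle<\infty$. Hence $\langle Lf\rangle=0$ for every polynomially bounded $f$.

We have $LN=\gamma(\sum_i\nu_i-N)$. The total rate of jumps that change $N$ is $\gamma J$, where

$$
J=\bar N+\sum_i(2\nu_i+1)n_i .
$$

Thus $L(N-\bar N)^2=-2\gamma(N-\bar N)^2+\gamma J$, which proves Eq. (2). If $\nu_i=\nu$, then $N$ alone is a birth–death chain with rates $\gamma\nu(N+D+1)$ and $\gamma(\nu+1)N$. Its stationary law is negative binomial.

For bounded $\nu_i$ we have $J\le C(D+|N-\bar N|)$. Let $j$ be even and $M=\|N-\bar N\|_j$. Stationarity of $(N-\bar N)^j$ and Hölder's inequality give $M^j\le C_j\sum_{k=2}^j(D+M)M^{j-k}$. Therefore

$$
\|N-\bar N\|_j\le C_j\sqrt D .\tag{S1}
$$

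### B. Proof of Result 1

Put

$$
Y=B-A=n_0-m-(N-\bar N),\qquad q_k=\langle A\,1_{n_0=k}\rangle,\qquad q_{-1}=\langle B\,1_{n_0=0}\rangle .
$$

The stationary flows between $n_0=k$ and $n_0=k+1$ balance, so $q_k=\langle B\,1_{n_0=k+1}\rangle$. Hence

$$
q_{k-1}=q_k+\langle Y1_{n_0=k}\rangle\quad(k\ge0),\qquad q_k=\langle Y1_{n_0>k}\rangle\quad(k\ge-1).\tag{S2}
$$

Taking $k=-1$ gives $\delta=\langle Y\rangle=q_{-1}>0$. Summing the second relation over $k\ge0$ gives $\langle A\rangle=\langle n_0Y\rangle$, which is Eq. (3).

Next use $\operatorname{Cov}(n_0,N)\le\operatorname{Var}n_0+\frac14\operatorname{Var}N$, together with $A\le\nu_0\ell+(b_*+1)N$ and Eq. (2). We obtain

$$
\langle n_0\rangle(\langle n_0\rangle-m)\le\langle A\rangle+\tfrac14\operatorname{Var}N\le K .\tag{S3}
$$

Equation (3) also gives $\operatorname{Var}n_0\le\langle A\rangle+\sqrt{\operatorname{Var}n_0\operatorname{Var}N}$. Solving these two quadratic inequalities proves Eq. (4). ∎

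## II. Statistics and fluctuations

Call a quantity *negligible* if it is $O(D^{-j})$ for every $j$. By Cauchy–Schwarz and (S1), an event of negligible probability contributes negligibly to the average of anything bounded by a polynomial in $D$ and $N$.

### A. The condensate is almost never depleted

We show that, in the condensed phase,

$$
\delta\ \text{ and }\ \mathbb P(n_0\le m/4)\ \text{ are negligible.}\tag{S4}
$$

Let $\Omega=\{|N-\bar N|\le m/4\}$. By (S1), $\mathbb P(\Omega^c)$ and $\xi=\langle(|Y|+A)1_{\Omega^c}\rangle$ are negligible. On $\Omega$ we have $A\le A_*\equiv C(b_*+1)D$, and we may take $A_*\ge m$.

For $0\le k\le m/2$, we have $-Y\ge m/4$ on $\Omega\cap\{n_0=k\}$. Let $P_k$ be the probability of that event. Then (S2) gives

$$
q_k-q_{k-1}\ge\tfrac m4P_k-\xi,\qquad q_k\le A_*P_k+\xi .
$$

It follows that $q_{k-1}\le(1-\theta)q_k+2\xi$, where $\theta=m/(4A_*)\ge cD^{\eta-1}$. Iterating downward from $\lfloor m/2\rfloor$ yields

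$$
q_k\le Ce^{-cD^\eta}\langle A\rangle+CD\xi\qquad(-1\le k\le m/4).
$$

These quantities are negligible. Since $\delta=q_{-1}$ and $P_k\le4(q_k+\xi)/m$, (S4) follows.

### B. Proof of Result 2

Directly from the rates, $LH(n_0)=\chi(-Y+B1_{n_0=0})$. Apply $L$ to $(N-\bar N)H(n_0)$. Only pumping and damping of mode 0 change both factors, and they contribute the cross term $\gamma\nu_0+\gamma(\nu_0+1)1_{n_0>0}$. Stationarity gives the exact identity

$$
\begin{aligned}
\operatorname{Cov}(n_0,N)+\ell\operatorname{Cov}(H(n_0),N)={}&\operatorname{Var}N+\ell\big[\nu_0+(\nu_0+1)\mathbb P(n_0>0)\big]\\
&+\langle(N-\bar N)B\,1_{n_0=0}\rangle .
\end{aligned}\tag{S5}
$$

For $n_0\ge m/4$,

$$
H(n_0)=\text{const}+\frac{n_0-m}m+O\Big(\frac{(n_0-m)^2}{D^2}+\frac1D\Big).
$$

By (S1) and (S4), we have $n_0\ge m/4$ and $|N-\bar N|\le D^{3/4}$ except with negligible probability. Since $\ell\le CD$ and $\|N-\bar N\|_1\le C\sqrt D$, (S5) becomes

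$$
\Big(1+\frac\ell m\Big)\operatorname{Cov}(n_0,N)=\operatorname{Var}N+(2\nu_0+1)\ell+O\big(D^{-1/4}\operatorname{Var}n_0+\sqrt D\big).
$$

Insert this in Eq. (3). By Eq. (2), $\operatorname{Var}N\ge(1+\nu_0)m$. Also $\langle A\rangle\ge\langle N_e\rangle=N_c-\delta$. The braces in Eq. (6) are therefore at least $(1+\nu_0)m+N_c-\delta\ge cD$. This absorbs the $O(\sqrt D)$ error and proves both Eq. (6) and the bound on $Q$. ∎

### C. Entropy production

This subsection concerns a thermal band with bounded $\ell$, in any phase. For $n_0\ge1$, let $n^s$ be the configuration obtained by moving one phonon from mode 0 to mode $s$. Define

$$
I=\sum_s\sum_{n:\,n_0\ge1}n_0(n_s+1)\Big(\sqrt{(b_s+1)\mu(n^s)}-\sqrt{b_s\mu(n)}\Big)^2,
$$

$$
R=\Big\langle\frac A{n_0+1}\Big\rangle=\Big\langle\frac{B\,1_{n_0\ge1}}{n_0}\Big\rangle=\langle YH(n_0)\rangle .\tag{S6}
$$

Each expression for $R$ equals $\sum_{k\ge0}q_k/(k+1)$, by Sec. I B. Both $I$ and $R$ are finite.

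**Lemma.** *Let $U=\sum_sw_s(n_s-b_s)$ with $|w_s|\le w$. Then*

$$
I\le C(1+\delta+R),\qquad|\langle U\rangle|\le Cw(1+\delta+R),\qquad
\|U\|_1\le Cw\big(1+\delta+R+\sqrt{\langle B\rangle}\big).\tag{S7}
$$

*Proof.* Put $x_0=1$ and $f(n)=\mu(n)/\prod_ix_i^{n_i}$. Then $\langle L\ln f\rangle=0$. This sum converges absolutely, because inflow equals outflow at each configuration, the rates are polynomial, and $\mu|\ln\mu|\le\sqrt\mu$ decays exponentially in $N$.

Consider a scattering transition with stationary flux $j$ and reverse flux $j'$. By detailed balance of the scattering rates, the pair contributes

$$
-(j-j')\ln(j/j')\le-(\sqrt j-\sqrt{j'})^2 .
$$

All scattering together therefore contributes at most $-\chi I$.

For pumping and damping, use $\ln y\le y-1$ and shift the summation variable. Their contribution is at most

$$
\gamma\sum_i\Big(\frac{\nu_i}{x_i}-\nu_i-1\Big)\big[(1-x_i)\langle n_i\rangle-x_i\big].
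$$

The $i=0$ term equals $\gamma$. Hence

$$
I\le\ell\Big[1+\sum_su_s\langle n_s-b_s\rangle\Big],\qquad u_s=\frac{\nu_s/b_s-1}{b_s+1},\qquad|u_s|\le C .\tag{S8}
$$

Now write $n_s-b_s=(b_s+1)n_s-b_s(n_s+1)$ and change variables in the first term. For any Lipschitz function $\psi$,

$$
\begin{aligned}
\langle U\psi(U)\rangle={}&\sum_s\sum_{n:\,n_0\ge1}w_s(n_s+1)\big[(b_s+1)\mu(n^s)-b_s\mu(n)\big]\psi(U(n^s))\\
&+\sum_sw_sb_s\big\langle(n_s+1)[\psi(U+w_s)-\psi(U)]1_{n_0\ge1}\big\rangle\\
&-\sum_sw_sb_s\big\langle(n_s+1)\psi(U)1_{n_0=0}\big\rangle .
\end{aligned}
$$

Factor the bracket in the first line as a difference of squares and apply Cauchy–Schwarz. With $\psi_+=\max_{|y-U|\le w}|\psi(y)|$, this gives

$$
\begin{aligned}
|\langle U\psi(U)\rangle|\le{}&w\sqrt{2I}\,\Big\langle\Big(\frac A{n_0+1}+\frac{B1_{n_0\ge1}}{n_0}\Big)\psi_+^2\Big\rangle^{1/2}\\
&+w^2\operatorname{Lip}(\psi)\langle B\rangle+w\langle B\psi_+1_{n_0=0}\rangle .
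\end{aligned}\tag{S9}
$$

For $\psi=1$ this reads $|\langle U\rangle|\le w(2\sqrt{IR}+\delta)$. Taking $w_s=u_s$ and using (S8), we find $I\le C(1+\delta+\sqrt{IR})$. The first two bounds in (S7) follow.

For the third, let $\psi(y)$ be $y/(w\sqrt{\langle B\rangle})$ clipped to $[-1,1]$. Apply (S9) and use $|U|\le U\psi(U)+w\sqrt{\langle B\rangle}$. ∎

### D. Proof of Result 3

By (S4), $R\le C(1+\langle A\rangle/D)$. Choose $w_s=b_s+1$, so that $U=A-\nu_0\ell-S$. The Lemma gives

$$
|\langle A\rangle-S|\le C(b_*+1)(1+\langle A\rangle/D)=o(D+\langle A\rangle).
$$

Since $S\ge cD$, we conclude that $\langle A\rangle/S\to1$ and $I\le CS/D$. Note also that $S\le(b_*+1)N_c=o(D^2)$.

Next choose $w_s=1+\nu_s$. The Lemma and Eq. (2) give

$$
\operatorname{Var}N=(1+\nu_0)m+\sum_s(1+\nu_s)b_s+o(D).
$$

Equation (8) now follows from Eq. (6).

It remains to bound the total variation. Let $\pi$ be the product of geometric laws with means $b_s$ on $\zeta=(n_1,\dots,n_D)$. The birth–death chain with rates $b(k+1)$ and $(b+1)k$ is reversible for the geometric law of mean $b$. Its eigenfunctions are the Meixner polynomials, with eigenvalues $0,-1,-2,\dots$ [18]. A product of such chains has spectral gap one, so

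$$
\operatorname{Var}_\pi h\le\sum_s\mathbb E_\pi\big[b_s(n_s+1)(h(\zeta+e_s)-h(\zeta))^2\big],
$$

where $e_s$ is the $s$th unit vector.

For each $N$ put $h_N(\zeta)=[\mu(N-N_e,\zeta)/\pi(\zeta)]^{1/2}$, with $h_N=0$ when $N_e>N$. Apply the inequality to $h_N$ and sum over $N$. The terms with $n_0>m/4$ are those of $I$ divided by $n_0$. The others sum to at most $\langle(A+B)1_{n_0\le m/4}\rangle$, which is negligible. Thus

$$
\sum_N\operatorname{Var}_\pi h_N\le CS/D^2 .
$$

The probability of total number $N$ is $p_N=\mathbb E_\pi h_N^2$. Since $h_N\ge0$, we have $\mathbb E_\pi(h_N-\sqrt{p_N})^2\le2\operatorname{Var}_\pi h_N$. Two applications of Cauchy–Schwarz give

$$
\sum_N\mathbb E_\pi|h_N^2-p_N|\le2\sqrt2\sum_N\sqrt{p_N\operatorname{Var}_\pi h_N}\le C\sqrt S/D .
$$

The left side is twice the total-variation distance in Result 3. ∎

### E. Proof of Result 4

We first show that $\|A-\langle A\rangle\|_2=o(\langle A\rangle)$. In the flat model this follows from Eq. (4), since $\operatorname{Var}N_e=O(D)$ and $\langle A\rangle\ge cD$.

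For a thermal band, use (S9) with $\psi(y)=y$, $w_s=b_s+1$ and $w=b_*+1$. Except with negligible probability, $A,B\le CwD$ and $n_0\ge m/4$. Hence

$$
\|U\|_2^2\le Cw^{3/2}(S/D)^{1/2}(\|U\|_2+w)+Cw^2S .
$$

As $w\le C\min(D,\sqrt S)$, this gives $\|U\|_2\le Cw\sqrt S=o(S)$, as required.

In both cases Eq. (4) also gives $\|Y\|_2=o(\langle A\rangle)$ and $\|n_0-m\|_2=o(m)$.

Let $\rho$ be the steady state and $(O,O')_t=\operatorname{Tr}[O^\dagger e^{\mathcal Lt}(O'\rho)]$. By quantum regression, the correlation function in Eq. (9) is $(a_0,a_0)_t$. The block matrix with rows $(\rho,\ \rho O'^\dagger)$ and $(O'\rho,\ O'\rho O'^\dagger)$ is positive, and it stays positive under $e^{\mathcal Lt}$. Therefore

$$
|(O,O')_t|^2\le\langle O^\dagger O\rangle\langle O'^\dagger O'\rangle .\tag{S10}
$$

As in Ref. [14], we use the phase operator $E=\sum_k|k\rangle\langle k+1|$ of mode 0. Since $a_0=E\sqrt{n_0}$, (S10) shows that $(a_0,a_0)_t/m-(E,E)_t\to0$ uniformly in $t$.

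Acting with the adjoint of Eq. (1) gives exactly $\mathcal L^\dagger E=-E\hat\Gamma$, where for $n_0\ge1$

$$
\hat\Gamma=\frac\chi2\Big[A\big(\sqrt{n_0+1}-\sqrt{n_0}\big)^2+B\big(\sqrt{n_0}-\sqrt{n_0-1}\big)^2\Big]
=\frac{\chi(2A+Y)}{8n_0}\big[1+O(1/n_0)\big].
$$

The estimates above and (S4) imply $\|(\hat\Gamma-\Gamma)1_{n_0\ge1}\|_2=o(\Gamma)$.

By (S10), the matrix elements of $e^{\mathcal Lt}(E\rho)$ decay exponentially in $N$, uniformly in $t$. We may therefore differentiate term by term. Using (S10) once more,

$$
\Big|\frac d{dt}(E,E)_t+\Gamma(E,E)_t\Big|=\big|(E(\hat\Gamma-\Gamma),E)_t\big|=o(\Gamma)
$$

uniformly in $t$. Since $(E,E)_0=\mathbb P(n_0\ge1)\to1$, integration proves Eq. (9). ∎

## III. Phase transition

Result 5 was derived in the main text. To prove Result 6, put $\epsilon=D^{-1/2}$, $X=\epsilon(N-\bar N)$ and $Z=\epsilon n_0$. Then $\epsilon Y=Z-\tau-X+o(1)$.

### A. Concentration of the rates

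Since $m=O(\sqrt D)$, Eqs. (4) and (S3) give

$$
\|n_0\|_2+\|Y\|_2\le C\sqrt{D+\langle A\rangle}.\tag{S11}
$$

We claim that

$$
\|A/D-\sigma^2\|_1\to0,\qquad\|J/(2D)-v\|_1\to0 .\tag{S12}
$$

In setting (i), $\langle A\rangle=O(D)$ and $\nu\to\nu_c$. The claim follows from $A=\nu\ell+(b+1)(N_c-Y)$ and $J=\bar N+(2\nu+1)N$.

In setting (ii), we have $\delta\le\|Y\|_2$ and $\langle B\rangle=\langle A\rangle+\delta$. By (S6),

$$
R\le\|Y\|_2\|H(N)\|_2\le C\|Y\|_2\ln D .
$$

The Lemma therefore gives $\|U\|_1\le Cw\ln D\sqrt{D+\langle A\rangle}$.

Choose $w_s=b_s+1$, for which $w\ln D=o(\sqrt D)$. We find first that $\langle A\rangle=O(D)$, and then that $\|A-S\|_1=o(D)$. Choosing $w_s=2\nu_s+1$ and using $\bar N=\sum_sb_s+O(\sqrt D)$ proves the second half of (S12).

### B. Limit points

By (S11), $(X,Z)$ is bounded in mean square. Every subsequence thus has a further subsequence that converges in distribution, together with its means. Let $\mathbb E$ denote expectation in such a limit. It suffices to identify the law of $Z$ under $\mathbb E$.

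The limit has no mass at $Z=0$. Indeed, (S2) gives $q_k\le\|Y\|_1\le C\sqrt D$, so

$$
\sigma^2\,\mathbb P(Z\le z)\le\frac1D\sum_{0\le k\le z\sqrt D}q_k+o(1)\le Cz+o(1).
$$

On functions of $(X,Z)$, split $L=L_N+L_0+L_\times$:

- $L_N$ shifts only $X$, at the total pumping and damping rates.
- $L_0$ shifts only $Z$, at rates $\chi(n_0+1)A$ and $\chi n_0B$.
- $L_\times$ consists of mixed second differences. These arise from pumping and damping of mode 0, at total rate at most $C\gamma(n_0+1)$.

Let $F$ be smooth and bounded, with bounded derivatives. Taylor expansion and (S12) give

$$
\gamma^{-1}L_NF(X)=vF''(X)-XF'(X)+o(1).\tag{S13}
$$

Here and below the error is small in $\|\cdot\|_1$. Taking $F=e^{i\vartheta X}$ gives a differential equation for the limiting characteristic function, with solution $e^{-v\vartheta^2/2}$. So $X$ is Gaussian with variance $v$.

For smooth $g$ with compact support in $(0,\infty)$, put $\Phi(n_0)=\sum_{0\le k<n_0}g(\epsilon k)/(k+1)$. This function is bounded uniformly in $D$, and $L_0\Phi=\chi[Ag(Z)-Bg(Z-\epsilon)]$. Hence

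$$
\frac{L_0\Phi}{\chi\sqrt D}=\sigma^2g'(Z)-(Z-\tau-X)g(Z)+o(1).\tag{S14}
$$

### C. The three regimes

*Case $\kappa=0$.* Apply stationarity to $F(X)\Phi(n_0)$. The contributions of $L_N$ and $L_\times$ are $O(\gamma)=o(\chi\sqrt D)$. Thus

$$
\mathbb E\big[F(X)\{\sigma^2g'(Z)-(Z-\tau-X)g(Z)\}\big]=0 .
$$

Let $F$ vary, and let $g$ run over a countable dense family. For almost every $X$, the conditional law $\varrho$ of $Z$ then solves $\sigma^2\varrho'=-(z-\tau-X)\varrho$ on $(0,\infty)$ in the sense of distributions. It has no mass at zero, so it equals $\varrho_{\tau+X}$.

*Case $\kappa=\infty$.* This occurs only in setting (i), where $A/D$, $B/D$ and $\epsilon Y$ are bounded in mean square. Apply stationarity to $Xg(Z)$. The part $L_N$ gives exactly $-\gamma Xg(Z)$. The averages of the other two parts are $O(\chi\sqrt D)$ and $O(\gamma\epsilon)$, both of which are $o(\gamma)$. Hence $\mathbb E[Xg(Z)]=0$.

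Stationarity of $\Phi$ and (S14) now give $\mathbb E[\sigma^2g'(Z)-(Z-\tau)g(Z)]=0$. As before, $Z$ has density $\varrho_\tau$.

*Case $0<\kappa<\infty$.* Let $G$ be smooth with compact support in $\mathbb R\times[0,\infty)$. Then $L_\times G=O(\gamma\epsilon)$, and

$$
L_0G=\chi\Big[\epsilon(A-n_0Y)\,\partial_ZG+\frac{\epsilon^2}2\big((n_0+1)A+n_0B\big)\partial_Z^2G\Big]+O\big(\chi\epsilon^2(A+B)\big).
$$

Together with (S12) and (S13), this yields $\mathbb E[\mathcal GG]=0$, where

$$
\mathcal G=v\partial_X^2-X\partial_X+\frac1\kappa\Big[\sigma^2(Z\partial_Z^2+\partial_Z)+Z(\tau+X-Z)\partial_Z\Big].
$$

This is the generator of Eq. (11) on functions of $X$ and $Z=|\alpha|^2$.

Set $\alpha=\sqrt Z\,e^{i\varphi}$ with an independent uniform phase $\varphi$. The generator of Eq. (11) commutes with phase rotations, and the phase average of a smooth test function is a smooth function of $(X,|\alpha|^2)$. The law of $(X,\alpha)$ therefore solves the stationary Fokker–Planck equation of Eq. (11) on $\mathbb R^3$.

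We use the following uniqueness theorem [19]. A stationary Fokker–Planck equation with constant nondegenerate diffusion and smooth drift has at most one probability solution if some smooth $V$ satisfies $V\to\infty$ and $\mathcal GV\to-\infty$ at infinity. The function $V=X^2+\kappa Z$ qualifies, because

$$
\mathcal GV=2v+\sigma^2+\tau Z-(2X^2-XZ+Z^2).
$$

This identifies the limit in case (b).

In all three cases the limit is unique and nondegenerate, so the whole sequence converges. Fatou's lemma bounds $\operatorname{Var}n_0/D$ away from zero, and (S11) bounds it above. Since $\langle n_0\rangle/\sqrt D\to\mathbb EZ>0$, the Mandel parameter is of order $\sqrt D$. ∎
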